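\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Li}{\mathrm{Li}}
\begin{document}
\title{Conditions for well-depth periods and bias in the exchange coupling of
magnetic trilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditions under which a potential well adds oscillation periods or a bias
to the exchange coupling are determined analytically for tight-binding
trilayers. If the in-plane hoppings of the magnets and the spacer have the same
sign, neither effect occurs, at any order in the exchange or in the inverse
spacer thickness $1/N$. If the signs are opposite, there are extra periods
fixed by the depth of the well. They decay as $N^{-5/2}$, and their amplitudes
are found to all orders in the exchange. At one particular depth a
ferromagnetic bias of order $N^{-2}$ appears, already in the RKKY theory. It
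can exceed the oscillating part of the coupling.
\end{abstract}
\maketitle

Two ferromagnetic films separated by a thin non-magnetic metal interact through
its conduction electrons. The interaction changes sign periodically with the
number $N$ of atomic planes in the spacer \cite{parkin}, and its amplitude
normally falls off as $N^{-2}$.

The effect was explained by Edwards et al.\ \cite{edwards} in terms of
spin-dependent confinement, and by Bruno and Chappert \cite{bc} in terms of the
RKKY interaction. The two descriptions are limits of a single theory, which can
be written with propagators \cite{castro} or with reflection amplitudes
\cite{bruno,stiles}. In both, the periods come from stationary spanning vectors
of the spacer Fermi surface.

Jones and Hanna \cite{jones} proposed that a spin-independent well of depth $V$
gives a further period, set by $V$, and that a deep well makes the coupling
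purely ferromagnetic. Ferreira, Muniz, d'Albuquerque e Castro and Edwards
\cite{source} evaluated the coupling numerically for several depths, with the
same hopping in both metals. They found neither feature, and attributed both to
an inaccurate treatment of the bound states. Later perturbative studies
\cite{later} supported their conclusion.

The theory has since been refined in several directions. Bruno \cite{pre}
expanded the coupling about the stationary points and obtained corrections of
order $N^{-3},N^{-4},\dots$ with the same periods. Ferreira et al.\
\cite{beyond} found non-RKKY periods for spacers with several propagating
waves, but these too are fixed by the spacer alone. Costa et al.\ \cite{costa}
showed that confinement can spoil the stationary phase approximation at the
thicknesses of experimental interest. A bias of a different origin, the mixing
with localized levels, was discussed by Shi et al.\ \cite{shi}. The accepted
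rule remains that the magnets affect the amplitudes and phases of the
asymptotic oscillations, but not their periods \cite{pre}.

In this communication we show that the rule depends on the relative sign of the
in-plane hoppings in the two metals. (i) For equal signs we prove the
conclusion of Ref.\ \cite{source} for any exchange, for a wide class of
magnets, and to every order in $1/N$. (ii) For opposite signs we show that the
rule fails. There are periods set by the depth of the well, and they decay more
slowly than all the corrections of Ref.\ \cite{pre}. (iii) At one depth we
obtain a true ferromagnetic bias, of the same order as the ordinary
oscillation.

We take a simple cubic (100) trilayer at zero temperature, with
nearest-neighbour hopping, and use the magnitude of the spacer hopping as the
unit of energy. The wave vector $\vec q_\parallel$ enters only through
$x=4-2\cos q_x-2\cos q_y$. This is distributed over $[0,8]$ with density
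$\rho(x)=K/2\pi^2\ge1/4\pi$, where $K$ is the complete elliptic integral of
parameter $1-(x-4)^2/16$. For each $x$ the system is a chain. The spacer planes
$1,\dots,N$ have energy $2+x$. The planes of the two semi-infinite magnets have
energy $V_\sigma+2\tau+\lambda x$ for spin $\sigma=\pm1$ along the local
magnetization, with an extra potential $U_\sigma$ on planes $0$ and $n=N+1$.
Here $\lambda$ is the ratio of the in-plane hoppings of magnet and spacer. The
hopping between planes has magnitude $\tau>0$ in the magnets and $\gamma>0$
across the interfaces, and its sign is immaterial.

The exchange may act on the interface planes only ($V_\sigma=V$,
$U_\sigma=-\sigma V_{ex}$) or throughout the magnets
($V_\sigma=V-\sigma V_{ex}$, $U_\sigma=0$). In both cases $V$ is the depth of
the well at $\vec q_\parallel=0$. The model of Ref.\ \cite{source} is the first
case with $\lambda=\tau=\gamma=1$.

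At the energy $z=E_F+iy$, $y>0$, define wave vectors with positive imaginary
part by
\begin{equation}
z-x=4\sin^2(k/2),\qquad z-V_\sigma-\lambda x=4\tau\sin^2(k_\sigma/2),
\end{equation}
and put $\zeta=e^{ik}$, $\zeta_\sigma=e^{ik_\sigma}$. The self-energy which a
magnet induces on the adjacent spacer plane, the reflection amplitude and the
round-trip amplitude are
\begin{equation}
\Sigma_\sigma=-\frac{\gamma^2\zeta_\sigma}{\tau+U_\sigma\zeta_\sigma},\qquad
r_\sigma=-\frac{\zeta+\Sigma_\sigma}{1+\zeta\Sigma_\sigma},\qquad
Z_{\sigma\sigma'}=r_\sigma r_{\sigma'}\zeta^{2N}.
\label{r}
\end{equation}
The isolated spacer has $\det(z-H)=(-1)^N\sin[(N+1)k]/\sin k$. Adding the
self-energies at its two ends turns this into
\begin{equation}
D_{\sigma\sigma'}=(-\zeta)^{-N}(1-\zeta^2)^{-1}
(1+\zeta\Sigma_\sigma)(1+\zeta\Sigma_{\sigma'})(1-Z_{\sigma\sigma'}).
\end{equation}
Each chain contributes $-\pi^{-1}\int_0^\infty dy\,\ln|D|$ to the
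thermodynamic potential, apart from terms which are the same for parallel and
antiparallel magnetizations. The coupling $J=[\Omega(\pi)-\Omega(0)]/2$ per
interface atom is therefore
\begin{equation}
J=\frac1{2\pi}\int_0^\infty dy\;\re\!\int_0^8dx\,\rho(x)F,\qquad
F=\sum_{\sigma\sigma'}\sigma\sigma'\ln(1-Z_{\sigma\sigma'}).
\label{J}
\end{equation}
This is the usual exact expression \cite{castro,bruno}, with the energy
integral taken along a vertical line as in Ref.\ \cite{source}. Positive $J$ is
ferromagnetic.

Our method is to move the $x$ integral into the lower half plane as well. We
write $\xi=-\im x\ge0$ and $p=y+\xi$. The letters $c,C$ denote positive
constants independent of $N$, and $\delta$ is a small fixed number. We have
$\im\zeta\ge0$ and $2\sinh(\im k)\ge p$. Three further relations will be used:
\begin{align}
|r|&\le|\zeta|^{-2}(1+2/p)\qquad\text{if }\im\Sigma\le0,\label{b1}\\
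|r|^2-1&=\frac{4\,\im\zeta\;\im\Sigma-(1-|\zeta|^2)(1-|\Sigma|^2)}
{|1+\zeta\Sigma|^2},\label{b2}\\
|\re F|&\le2\ln\left(1+|\Sigma_+-\Sigma_-|/y\right)\qquad\text{for real }x.
\label{b3}
\end{align}
The first follows from $r=-\zeta^{-1}+(\zeta^{-1}-\zeta)/(1+\zeta\Sigma)$ and
$\im(-\zeta^{-1}-\Sigma)\ge p$. The second is an identity. For the third, the
ratio $D_{\sigma+}/D_{\sigma-}$ and its inverse are both of the form
$1\pm(\Sigma_+-\Sigma_-)G_{NN}$, with a Green's function $|G_{NN}|\le1/y$. By
eq.~(\ref{b1}), the range $y>\delta$ always gives an exponentially small
contribution to $J$.

We begin with result (i), for which the magnets may be much more general. Let
each be described by a bounded Hermitian operator $H_\sigma+x\Lambda_\sigma$
with $\Lambda_\sigma\ge0$, joined to the end plane of the spacer by hoppings
independent of $x$. This allows any thickness, number of orbitals, exchange and
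potential profile. It includes the model above whenever $\lambda\ge0$.

The stationary points of $x(\vec q_\parallel)$ lie at $x_a=0,4,8$. Let $k_a$ be
the value of $k$ at $(E_F,x_a)$. We exclude accidental degeneracies at these
three points by assuming that $k_a\ne0,\pi$ and that $r_\sigma$ continues
analytically to a neighbourhood of each $(E_F,x_a)$. Nothing is assumed about
band edges or bound states elsewhere. Then, for every $L$,
\begin{equation}
J=\sum_{k_a\ \mathrm{real}}\ \sum_{j=0}^{L-1}\frac1{N^{2+j}}\,
\re\sum_{m\ge1}c_{ajm}\,e^{2imk_aN}+O(N^{-2-L}),
\label{one}
\end{equation}
with coefficients $c_{ajm}=O(m^{-3})$ independent of $N$. Only the spacer
periods $\pi/k_a$ and their harmonics occur. There is no bias, that is, no term
with $m=0$. (For rational $k_a/\pi$ a higher harmonic may be constant on the
integers. We do not count this aliasing as a bias.)

To prove eq.~(\ref{one}), note that for $\xi\ge0$ the operator
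$z-H_\sigma-x\Lambda_\sigma$ has imaginary part $y+\xi\Lambda_\sigma\ge y$.
Hence $\Sigma_\sigma$ is analytic in the lower half of the $x$ plane, with
$\im\Sigma_\sigma\le0$, and $D_{\sigma\sigma'}$ has no zeros there. So $F$ is
analytic, and we choose the branch which vanishes as $y\to\infty$. The density
$\rho$ continues analytically from $(0,4)$ and $(4,8)$ into the strips below
them. We may thus replace each interval by the other three sides of a rectangle
of depth $\delta$. By eq.~(\ref{b1}) all parts with $p\ge\delta$ are
exponentially small. What remains is a sum over three vertical legs
$x=x_a-i\xi$ of
\begin{equation}
\frac1{2\pi}\,\im\!\iint_{p<\delta}dy\,d\xi\;\Delta_aF ,
\label{leg}
\end{equation}
where $\Delta_a$ is the continuation of $\rho$ from the right minus that from
the left, with $\rho=0$ outside $[0,8]$. Near $x=4$ one has
$\rho=\rho_1\ln|x-4|+\rho_2$, with $\rho_{1,2}$ analytic and
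$\rho_1(4)=-1/2\pi^2$. So each $\Delta_a$ is analytic at $x_a$, and its values
at $x_a=0,4,8$ are $1/4\pi$, $i/2\pi$ and $-1/4\pi$.

A leg with complex $k_a$ is exponentially small. If $k_a$ is real,
eq.~(\ref{b2}) gives $|r_\sigma|\le1$ at $p=0$. Hence $|r_\sigma|\le1+Cp$ and
$|Z|\le e^{-cNp}$ on the leg, and the logarithms may be expanded. In the term
$Z^m/m$ put $(y,\xi)=(Y,\Xi)/mN$ and $Q=Y+\Xi$. Its integral becomes
\[
\frac{e^{2imk_aN}}{m^3N^2}\iint dY\,d\Xi\;e^{-Q/\sin k_a}\,h_m(Y,\Xi;1/N),
\]
where $h_m$ is the product of $\Delta_a$, $(r_\sigma r_{\sigma'})^m$ and the
exponential of the part of $2imNk$ nonlinear in $p$. As a function of the
complex variable $1/N$, $h_m$ is analytic for $|1/N|\le c(1+Q)^{-2}$. It is
bounded there uniformly in $m$ and $Q$, because $|r_\sigma|\le1+CQ/m|N|$ and
the nonlinear part is $O(Q^2/m|N|)$. For $Q\le N^{1/4}$, Cauchy's estimates
give a Taylor expansion in $1/N$ with remainder $O[(1+Q)^{2L}N^{-L}]$,
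uniformly in $m$. The range $Q>N^{1/4}$ is negligible, since
$|Z|^m\le e^{-cQ}$. Integrating and summing over $m$ proves eq.~(\ref{one}).

The leading term from a leg is
\begin{equation}
J_a=-\frac{\sin^2k_a}{2\pi N^2}\,\im\Big[\Delta_a
\sum_{\sigma\sigma'}\sigma\sigma'\,\Li_3(Z_{\sigma\sigma'})\Big],
\qquad \Li_\beta(Z)=\sum_{m\ge1}\frac{Z^m}{m^\beta},
\label{Ja}
\end{equation}
evaluated at $(E_F,x_a)$. This is the known stationary phase result
\cite{edwards,bruno}, and the higher terms are corrections of the kind computed
in Ref.\ \cite{pre}. What eq.~(\ref{one}) adds is that the singularities of
$r_\sigma$ in the rest of the zone contribute nothing at any order.

We now turn to result (ii). We return to the explicit model and take
$\lambda=-\mu<0$, with $0<|V_{ex}|<\tau$. Fermi electrons propagate in the
spacer for $x$ in the window $E_F-4<x<E_F$. Call $x_c$ an edge for spin
$\sigma$ if
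\begin{equation}
E_F-V_\sigma+\mu x_c=0\quad(\eta=1)\qquad\text{or}\qquad
E_F-V_\sigma+\mu x_c=4\tau\quad(\eta=-1).
\end{equation}
At an edge $\zeta_\sigma=\eta$, and the reflection changes from partial to
total. We assume that no edge coincides with an $x_a$, that neither an edge nor
an $x_a$ lies at an end of the window, and that $1+\zeta\Sigma_\sigma\ne0$ at
those ends. Then
\begin{equation}
J=\sum_{k_a\ \mathrm{real}}J_a+\sum_cJ_c+O(N^{-3}),
\label{two}
\end{equation}
where the second sum runs over the edges in $(0,8)$ which lie in the window,
and
\begin{equation}
J_c=-\frac{\rho(x_c)\,\mu^{3/2}}{\sqrt{\pi\tau}\,(1+\mu)}
\left(\frac{\sin k_c}{N}\right)^{5/2}
\re\Big[e^{i\eta\pi/4}\sum_{\sigma\sigma'}\sigma\sigma'\,b_\sigma\,
\Li_{5/2}\big(r_\sigma r_{\sigma'}e^{2ik_cN}\big)\Big].
\label{Jc}
\end{equation}
Here $k_c$ and $r_\sigma$ are taken at $(E_F,x_c)$. If $x_c$ is an edge for
spin $\sigma$, then
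\begin{equation}
b_\sigma=\frac{2\gamma^2\tau\sin k_c}
{|\tau+\eta U_\sigma-\eta\gamma^2e^{ik_c}|^2},
\end{equation}
and otherwise $b_\sigma=0$.

The fundamental harmonic in eq.~(\ref{Jc}) never vanishes. Its coefficient is
proportional to $(r_+-r_-)(b_+r_+-b_-r_-)$. The first factor is non-zero
because $\Sigma_+\neq\Sigma_-$. So is the second, because $b_\sigma>0$ and
$|r_\sigma|=1$ for each spin which has an edge at $x_c$. For interface exchange
and $\eta=1$, the new period $\pi/k_c$ is given by
\begin{equation}
4\sin^2(k_c/2)=E_F+(V-E_F)/\lambda .
\label{period}
\end{equation}
For example, take $E_F=\tau=\gamma=1$ as in Ref.\ \cite{source}, but
$\lambda=-1$. The spacer period is three planes for every $V$. As $V$ goes from
1 to 2, the extra period grows from three planes to infinity.

The previous proof fails here because $\im(z-\lambda x)=y-\mu\xi$ changes sign.
The branch point of $\zeta_\sigma$ now lies at $x=x_c-iy/\mu$, in the path of
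the contour. We must also make sure that no zero of $1-Z$, which represents a
state of the well, is crossed.

Let $y\le\delta$, and let $W$ be the part of $[0,8]$ within $\delta$ of the
window. Outside $W$ we keep $x$ real. There $|\zeta|\le e^{-c}$, and the
contribution is exponentially small, by eq.~(\ref{b1}) for $y>e^{-cN/2}$ and by
eq.~(\ref{b3}) for smaller $y$. We cut $W$ at the points $x_a$ and set aside
the segments $|x-x_c|<\epsilon$, where $\epsilon=M/N^2$ and $M$ is a large
constant. Below each remaining piece we draw a rectangle of depth $\delta$, into
which $\Sigma_\sigma$ continues analytically.

At $p=0$, $1+\zeta\Sigma_\sigma$ is non-zero inside the window, since
$\im(\zeta^{-1}+\Sigma_\sigma)<0$, and at its ends by assumption. It is
therefore bounded away from zero in the rectangles if $\delta$ is small.
Moreover $\Sigma_\sigma$ is a bounded function of $z+\mu x$. Its derivative in
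the rectangles is at most $C\epsilon^{-1/2}$, and $\im\Sigma_\sigma\le0$ for
$y\ge\mu\xi$. Thus $\im\Sigma_\sigma\le Cp\,\epsilon^{-1/2}$, and
eq.~(\ref{b2}) gives
\begin{equation}
\ln|Z|\le C\,\im k+CM^{-1/2}Np-2N\,\im k\le-N\,\im k\le-cNp
\label{key}
\end{equation}
for a sufficiently large fixed $M$ and all large $N$. The contour can
therefore be moved to the lower three sides of each rectangle.

The bottom sides, and the legs outside the window, are exponentially small. The
legs at $x_a$ give $J_a+O(N^{-3})$ as before. On the segments set aside,
eq.~(\ref{b2}) gives $|Z|\le e^{-cNy}$, so they contribute
$O(\epsilon/N)=O(N^{-3})$. It remains to evaluate, for each edge, the two legs
$x=x_c\pm\epsilon-i\xi$, which are traversed in opposite directions.

Near its edge $\zeta_\sigma=\eta+i\nu+O(\nu^2)$, where
$\tau\nu^2=\eta[iy+\mu(x-x_c)]$ and $\re\nu>0$ for real $x$. Also
$\partial\ln r/\partial\Sigma=-2i\sin k/|1+\zeta\Sigma|^2$ for real $k$ and
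$\Sigma$. With eq.~(\ref{r}), this shows that $r_\sigma$ equals its value at
the edge times $1-b_\sigma\nu$, up to $O(p+\epsilon)$. On the two legs,
therefore,
\begin{equation}
Z=Z^0\,[1-(b_\sigma+b_{\sigma'})\nu_\pm]
+O\big[(p+Np^2+N^{-1})\,e^{-cNp}\big].
\label{Zexp}
\end{equation}
Here $Z^0$ is the value of $Z$ at the edge multiplied by $e^{-Np/\sin k_c}$,
and $\nu_\pm$ are the limits of $\nu$ as $\epsilon\to0$. They coincide above
the branch point, while below it
\begin{equation}
\nu_+-\nu_-=-2i\,e^{i\eta\pi/4}\sqrt{(\mu\xi-y)/\tau},\qquad \mu\xi>y .
\end{equation}

Both $Z$ and $Z^0$ lie in a disc of radius $e^{-cNp}$. For $p>N^{-2}$,
Taylor's formula gives
\[
\ln(1-Z)=\ln(1-Z^0)+(b_\sigma+b_{\sigma'})\,\nu_\pm\frac{Z^0}{1-Z^0}
\]
with an error of at most
\[
Ce^{-cNp}\left[\frac{p+Np^2+N^{-1}}{1-e^{-cNp}}
+\frac{p+N^2p^4}{(1-e^{-cNp})^2}\right].
\]
The integral of this error with the measure $p\,dp$ is $O(N^{-3})$. Replacing
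$\rho$ by $\rho(x_c)$ also costs $O(N^{-3})$, and the range $p<N^{-2}$ gives
$O(N^{-4}\ln N)$. The terms $\ln(1-Z^0)$ cancel between the two legs. Since
$dx=-i\,d\xi$, we are left with
\[
-\frac{\rho(x_c)}{\pi\sqrt\tau}\,\re\Big[e^{i\eta\pi/4}
\sum_{\sigma\sigma'}\sigma\sigma'(b_\sigma+b_{\sigma'})
\iint_{\mu\xi>y>0}dy\,d\xi\,\sqrt{\mu\xi-y}\;\frac{Z^0}{1-Z^0}\Big].
\]
We expand in powers of $Z^0$ and use
\begin{equation}
\iint_{\mu\xi>y>0}dy\,d\xi\,\sqrt{\mu\xi-y}\;e^{-\alpha(y+\xi)}
=\frac{\sqrt\pi}{2}\,\frac{\mu^{3/2}}{1+\mu}\,\alpha^{-5/2}
\end{equation}
with $\alpha=mN/\sin k_c$. This proves eqs.~(\ref{two}) and (\ref{Jc}).

The sign condition has a simple interpretation. In acoustics and optics, a
branch point of the reflection amplitude describes a lateral wave, which runs
along the interface inside the second medium \cite{brek}. An electron crossing
the spacer at the critical angle drifts sideways with velocity $\nabla x$,
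whereas the lateral wave has velocity $\lambda\nabla x$. The energy is a sum
over closed paths, and such a path can close only if $\lambda<0$. For
$\lambda=1$, eq.~(\ref{period}) reads $4\sin^2(k_c/2)=V$, which is the lattice
form of the period of Ref.\ \cite{jones}. The corresponding singularity is thus
present in the integrand, but by result (i) its contribution is zero.

Result (iii) concerns the depth at which the extra period becomes infinite, a
case excluded from eq.~(\ref{two}). We take interface exchange, an isotropic
magnet, and an interface hopping equal to the geometric mean of the two bulk
values:
\begin{equation}
\tau=\gamma^2=-\lambda=\mu,\qquad V=(1+\mu)E_F,\qquad 0<E_F<4 .
\label{tuned}
\end{equation}
Define $\kappa_0>0$ by $4\sinh^2(\kappa_0/2)=E_F$, and recall that
$4\sin^2(k_0/2)=E_F$. We shall show that, as $N\to\infty$,
\begin{equation}
J^{RKKY}=\frac{2V_{ex}^2}{\pi\mu^2N^2}\left[
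\frac{(\pi-2)\,\mu}{1+\mu}\,\rho(E_F)
+\frac{e^{-2\kappa_0}\cos^4(k_0/2)}{4\pi}\,S(\theta_N)+o(1)\right].
\label{three}
\end{equation}
Here $S(\theta)=\sum_{m\ge1}m^{-1}\sin m\theta$ is the sawtooth function, so
that $|S|\le\pi/2$. The phase is $\theta_N=2k_0N+2\arg r$, with $r$ taken at
$z=E_F$, $x=0$, $V_{ex}=0$. The same formula holds for the full coupling $J$ if
$N\to\infty$ and $V_{ex}\to0$ in such a way that
\begin{equation}
N^2V_{ex}^2\ln(1/|V_{ex}|)\to0 .
\label{range}
\end{equation}
In that case $S(\theta_N)$ is replaced by an average of $S$ over phases within
$O(V_{ex})$ of $\theta_N$.

The first term of eq.~(\ref{three}) is a ferromagnetic bias. For $\mu=E_F=1$
and $V=2$ we have $k_0=\pi/3$ and $e^{-2\kappa_0}=(7-3\sqrt5)/2$. The first
term in the bracket then exceeds $0.57/4\pi$, while the modulus of the second
is below $0.13/4\pi$. The RKKY coupling is therefore ferromagnetic for every
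sufficiently large $N$.

We treat $J$ and $J^{RKKY}$ together. Let $\Sigma_U$ and $r_U$ correspond to an
interface potential $U$, and put $Z=r_Ur_{U'}\zeta^{2N}$. The function $F$ is a
second difference of $\ln(1-Z)$ in $U$ and $U'$. Hence, exactly,
\begin{equation}
J=-\frac{2V_{ex}^2}{\pi}\int_0^\infty dy\;\re\!\int_0^8dx\,\rho\,
\langle\Phi\rangle,\qquad
\Phi=\frac{\dot r_U\dot r_{U'}\zeta^{2N}}{(1-Z)^2},
\label{avg}
\end{equation}
where
$\dot r_U=\partial r_U/\partial U
=-(1-\zeta^2)\Sigma_U^2/[\gamma^2(1+\zeta\Sigma_U)^2]$, and the brackets denote
the average over $|U|,|U'|\le|V_{ex}|$. The quantity $\Phi$ is the product
$G_{0n}G_{n0}$. Setting $U=U'=0$ gives $J^{RKKY}$, which is eq.~(4) of Ref.\
\cite{source}.

Put $s=x-E_F$, $\zeta=e^{-\kappa}$ and $\zeta_\sigma=e^{-\kappa'}$. Under
conditions (\ref{tuned}),
\begin{equation}
4\sinh^2(\kappa/2)=X\equiv s-iy,\qquad
4\sinh^2(\kappa'/2)=X'\equiv-s-iy/\mu .
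\end{equation}
For $y\le\delta$ we take the contour from $x=0$ down to depth $\delta$, then
horizontally, then up to $s=0$ along the ray $s=-|s|e^{i\pi/4}$, and finally
along the real axis to $x=8$. The branch point $s=-iy/\mu$ is not crossed.
Outside a small fixed neighbourhood of $s=y=0$, eq.~(\ref{key}) holds in the
region swept by the contour, and $\Phi$ is exponentially small on the
horizontal part. It is also exponentially small on the real part outside that
neighbourhood, where $|\zeta|\le e^{-c}$ and $|\Sigma_U|\le1+O(U)$.

Inside the neighbourhood let $d=|s|+y$, and suppose first that
$d\ge d_0=MV_{ex}^2$ with $M$ large. For $J^{RKKY}$ we may take $d_0=0$. In the
swept wedge $s=-|s|e^{i\phi}$, $0\le\phi\le\pi/4$, we have
\[
\phi-\pi\le\arg X\le-\pi/2\le\arg X'\le\phi .
\]
Thus $|\arg X'-\arg X|\le\pi$, and $|X|$ and $|X'|$ are both comparable to $d$.
These two properties also hold for real $s>0$. Now $r_U=(1-w_U)/(1+w_U)$, where
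\[
w_U=\frac{1+\Sigma_U}{1-\Sigma_U}\coth\frac\kappa2
=\left[\frac{X'(4+X)}{X(4+X')}\right]^{1/2}+Ug\coth\frac\kappa2 ,
\]
and $g$ is analytic in $\kappa'$ and $U$, and real when they are real. We have
$p\le C\sqrt d\,\re\kappa$, $|\im\kappa'|\le C\,\re\kappa$ and
$|\re\coth(\kappa/2)|\le C\,\re\kappa/d$. The argument of the square root is at
most $\pi/2+Cp$ in modulus. It follows that $|w_U|$ is comparable to 1, that
$w_U-w_0=O(M^{-1/2})$, and that
\begin{equation}
\ln|r_U|\le C\max(0,-\re w_U)\le C\,(\sqrt d+|U|/d)\,\re\kappa .
\label{corner}
\end{equation}

If $N\sqrt d\le c_1$, with $c_1$ small, then $\zeta^{2N}$ is close to 1. Since
$1-r_Ur_{U'}=2(w_U+w_{U'})/[(1+w_U)(1+w_{U'})]$, we get $|1-Z|\ge c$. If
$N\sqrt d>c_1$, then $|U|/d=o(N)$ by eq.~(\ref{range}), and eq.~(\ref{corner})
gives $|Z|\le e^{-N\re\kappa}<1$. So no pole is crossed. On the final contour
$\re\kappa\ge c\sqrt d$, and therefore
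\begin{equation}
|\Phi|\le C\,d^{-1}e^{-cN\sqrt d}.
\label{dom}
\end{equation}

For $y<d_0$ we leave the segment $|s|<d_0$ on the real axis and join its left
end vertically to the ray. By eq.~(\ref{b3}) the segment contributes
$O[V_{ex}^4\ln(1/|V_{ex}|)]$ to $J$. The joining piece, on which
$|\Phi|\le C/d_0$, contributes $O(V_{ex}^4)$. Both are $o(V_{ex}^2/N^2)$ by
eq.~(\ref{range}).

We now scale $s$ and $y$ by $N^{-2}$. By eq.~(\ref{dom}) and dominated
convergence, the neighbourhood of $s=y=0$ contributes
$[\rho(E_F)I+o(1)]/\mu^2N^2$ to the double integral in eq.~(\ref{avg}), where
\[
I=\iint ds\,dy\,
\frac{4e^{-2\kappa}}{\kappa^2(1+w)^4(1-r^2e^{-2\kappa})^2}.
\]
In this limit $\kappa=\sqrt X$, $w=\sqrt{X'/X}$ and $r=(1-w)/(1+w)$. The
surface of integration is a union of rays from the origin, on each of which $w$
is constant. As the ray turns from $s>0$, $y=0$ to $s=-|s|e^{i\pi/4}$, $y=0$,
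the variable $w$ runs from $-i$ to $i$ in the right half plane. We have
\[
ds\wedge dy=\frac{4i\mu}{1+\mu}\,\kappa^3w\;d\kappa\wedge dw,\qquad
\int_0^\infty\frac{\kappa\,e^{-2\kappa}\,d\kappa}{(1-r^2e^{-2\kappa})^2}
=-\frac{\ln(1-r^2)}{4r^2}.
\]
The remaining integrand is analytic for $\re w>0$, so we may move the path to
$w=e^{i\psi}$:
\begin{align}
I&=-\frac{4i\mu}{1+\mu}\int_{-i}^{i}\frac{w\,dw}{(1-w^2)^2}\,
\ln\frac{4w}{(1+w)^2}
=\frac{2\mu}{1+\mu}\int_{-\pi/2}^{\pi/2}
\frac{\ln\cos(\psi/2)}{\sin^2\psi}\,d\psi\nonumber\\
&=-\frac{2\mu}{1+\mu}\int_0^{\pi/2}\frac{\cos\psi\,d\psi}{1+\cos\psi}
=-\frac{(\pi-2)\,\mu}{1+\mu}.
\end{align}
The third step is an integration by parts. This gives the first term of
eq.~(\ref{three}).

The second term comes from the leg $x=-i\xi$. There $\Phi=AZ/(1-Z)^2$, with
$A=\dot r_U\dot r_{U'}/r_Ur_{U'}$. The reflection is total for real $(z,x)$
near $(E_F,0)$. At that point $A$ is therefore real, and it equals
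$-e^{-2\kappa_0}\cot^2(k_0/2)/4\mu^2$ up to terms of order $|U|+|U'|$. For the
same reason
\[
\ln Z=i\theta-\alpha y-\alpha'\xi+O(Np^2),
\]
with real $\theta=\theta_N+O(|U|+|U'|)$ and real
$\alpha,\alpha'=N/\sin k_0+O(1)$. We drop the last term and replace $\rho A$ by
its value at $p=0$. This changes the integrand by at most
\[
Ce^{-cNp}\left[p\,(1-e^{-cNp})^{-2}+Np^2(1-e^{-cNp})^{-3}\right],
\]
whose integral is $O(N^{-3})$ uniformly in $\theta$. Finally,
$\iint dy\,d\xi\,\im[Z/(1-Z)^2]=S(\theta)/\alpha\alpha'$ for the simplified
$Z$. With $\rho(0)=1/4\pi$ and $\cot^2(k_0/2)\sin^2k_0=4\cos^4(k_0/2)$, this
completes the proof of eq.~(\ref{three}).

The two effects differ in how much they require. The extra period exists
throughout open ranges of the parameters and for finite exchange. The bias has
been derived only under conditions (\ref{tuned}), and for the full coupling
only in the range (\ref{range}). All three results use the fact that both
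metals depend on $\vec q_\parallel$ through the same function $x$. We have not
treated other band structures, for which the decay exponents may differ.

In summary, whether a potential well adds periods or a bias to the coupling
depends on the relative direction of the in-plane velocities in the two metals.
When they are parallel, the numerical conclusion of Ref.\ \cite{source} holds
for any exchange and to every order in $1/N$. When they are antiparallel, each
boundary of total reflection gives an oscillation of order $N^{-5/2}$ whose
period varies continuously with the depth of the well. Where that period
diverges, the RKKY coupling can acquire a bias of order $N^{-2}$ which is large
enough to keep it ferromagnetic.

\begin{thebibliography}{99}
\bibitem{parkin} S. S. P. Parkin, N. More and K. P. Roche, Phys. Rev. Lett.
\textbf{64}, 2304 (1990).
\bibitem{edwards} D. M. Edwards, J. Mathon, R. B. Muniz and M. S. Phan, Phys.
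Rev. Lett. \textbf{67}, 493 (1991).
\bibitem{bc} P. Bruno and C. Chappert, Phys. Rev. Lett. \textbf{67}, 1602
(1991); Phys. Rev. B \textbf{46}, 261 (1992).
\bibitem{castro} J. d'Albuquerque e Castro, M. S. Ferreira and R. B. Muniz,
Phys. Rev. B \textbf{49}, 16062 (1994).
\bibitem{bruno} P. Bruno, J. Magn. Magn. Mater. \textbf{121}, 248 (1993); Phys.
Rev. B \textbf{52}, 411 (1995); J. Phys.: Condens. Matter \textbf{11}, 9403
(1999).
\bibitem{stiles} M. D. Stiles, Phys. Rev. B \textbf{48}, 7238 (1993).
\bibitem{jones} B. A. Jones and C. B. Hanna, Phys. Rev. Lett. \textbf{71}, 4253
(1993).
\bibitem{source} M. S. Ferreira, R. B. Muniz, J. d'Albuquerque e Castro and
D. M. Edwards, \emph{The nature and validity of the RKKY limit of exchange
coupling in magnetic trilayers}, arXiv:cond-mat/9409042 (1994).
\bibitem{later} See Phys. Rev. B \textbf{51}, 316 (1995) for an effective-mass
model, and Phys. Rev. B \textbf{52}, 10744 (1995) for two magnetic planes in a
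well.
\bibitem{pre} P. Bruno, Eur. Phys. J. B \textbf{11}, 83 (1999).
\bibitem{beyond} M. S. Ferreira, J. d'Albuquerque e Castro, D. M. Edwards and
J. Mathon, \emph{Fundamental oscillation periods of the interlayer exchange
coupling beyond the RKKY approximation}, arXiv:cond-mat/9610087 (1996).
\bibitem{costa} A. T. Costa, Jr., J. d'Albuquerque e Castro, M. S. Ferreira and
R. B. Muniz, Phys. Rev. B \textbf{60}, 11894 (1999).
\bibitem{shi} Z.-P. Shi, P. M. Levy and J. L. Fry, Europhys. Lett. \textbf{26},
473 (1994); Phys. Rev. B \textbf{49}, 15159 (1994).
\bibitem{brek} L. M. Brekhovskikh, \emph{Waves in Layered Media}, 2nd ed.
(Academic Press, New York, 1980).
\end{thebibliography}
\end{document}
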